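\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\sph{\mathbb{S}^{d-1}}
\def\k{\kappa}
\def\l{\lambda}
\def\ve{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\CE{\mathcal{E}}
\def\CV{\mathcal{V}}
\def\CW{\mathcal{W}}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[Uncertainty principle on weighted spheres]
{A short proof of the uncertainty principle on weighted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uncertainty principle, unit sphere, reflection group, invariant polynomial, ball, simplex}
\subjclass[2020]{42B10, 42C10}

\begin{abstract}
An elementary proof is given of Y.~Xu's inequality
$$
 \min_{1\le i\le d}\int_{\sph}(1-x_i)|f|^2h_\k^2\,d\sigma\int_{\sph}\|\nabla_0f\|^2h_\k^2\,d\sigma\ge c
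$$
for normalized functions of zero mean that are invariant under a reflection group. It rests on a single
integration by parts against invariant polynomials, and it uses neither Dunkl operators nor the theory of
$h$-harmonics. It yields a larger constant and allows every direction in place of the coordinate directions.
Inequalities on the ball and on the simplex follow.
\end{abstract}

\maketitle

\section{Introduction}

Heisenberg's inequality says that a function of unit norm in $L^2(\RR^d)$ satisfies
$$
 \int_{\RR^d}\|x-a\|^2|f(x)|^2dx\int_{\RR^d}\|\nabla f(x)\|^2dx\ge\frac{d^2}{4},\qquad a\in\RR^d;
$$
see \cite{FS} for a survey. Dai and Xu \cite{DaiX} found a counterpart for functions of zero mean on the
unit sphere $\sph$, with $1-\la x,e\ra$ playing the part of the squared distance to a point $e$. Xu \cite{Xu}
extended it to the probability measures
\begin{equation}\label{eq:measure}
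 dm=c_\k h_\k^2\,d\sigma,\qquad h_\k(x)=\prod_{v\in R_+}|\la x,v\ra|^{\k_v}.
\end{equation}
Here $d\sigma$ is the surface measure, $R_+$ is a positive root system of a finite reflection group $G$, and
the multiplicities $\k_v\ge0$ agree on conjugate reflections. Put
$$
 \l=\frac{d-2}{2}+\sum_{v\in R_+}\k_v .
$$
The main result of \cite{Xu}, Theorem 4.1 there, states that a $G$-invariant Sobolev function with
$\int f\,dm=0$ and $\int|f|^2dm=1$ satisfies
\begin{equation}\label{eq:Xu}
 \min_{1\le i\le d}\int_{\sph}(1-x_i)|f|^2dm\int_{\sph}\|\nabla_0f\|^2dm\ge C_\l,
\end{equation}
where $\nabla_0$ is the spherical gradient and
$$
 C_\l=2\l\Biggl(1-\frac{\sqrt{2\l}}{\sqrt{(\l+\frac12)^2+2\l}}\Biggr).
$$

The proof in \cite{Xu} is built on a calculus for the spherical Dunkl gradient and the angular Dunkl
operators. Their adjoints are computed, the $h$-Laplace--Beltrami operator is expressed through them, and
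the expansion in $h$-harmonics is then applied. Feng \cite{Feng} later obtained an inequality for all
directions and for $C^1$ functions that need not be invariant, with an unspecified constant. That proof
also uses $h$-harmonics, together with a decomposition of the $h$-Laplace--Beltrami operator and estimates
of integrals that are singular on the reflecting hyperplanes.

Our aim is to prove \eqref{eq:Xu} without any of these tools. Two observations make this possible.
First, the barycenter $\tau=\int x|f|^2dm$ of an invariant function is fixed by $G$. Hence the coordinates
$x_i$, which are not invariant, can be replaced by the one invariant polynomial $\la x,\tau\ra$. Second, the
gradient of an invariant polynomial is tangent to the reflecting hyperplanes, so ordinary integration by
parts against it produces no singular term and no boundary term. The resulting formula gives both estimates
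that are needed, a Poincar\'e inequality and a bound on $\|\tau\|$. Apart from calculus, we use only the
Weierstrass approximation theorem and elementary Hilbert space geometry.

The plan of combining two such estimates is due to Dai and Xu \cite{DaiX} and is also followed in
\cite{Xu}. The bound on $\|\tau\|$ is a weighted form of an inequality of Narcowich and Ward \cite{NW},
R\"osler and Voit \cite{RV}, and Goh and Goodman \cite{GG}. For the Poincar\'e inequality we use the
classical device of diagonalizing a symmetric operator that does not raise degrees by orthogonal
polynomials; see \cite{BOZ} for a systematic account.

Notation is fixed in Section 2. The integration by parts is carried out in Section 3, and \eqref{eq:Xu} is
proved in Section 4, in a slightly stronger form. Sections 5 and 6 contain applications to the ball and the
simplex and play no part in that proof.

\section{Preliminary}

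Let $d\ge2$, so that $\l\ge0$. Functions may be complex valued, and \emph{invariant} means invariant
under $G$. The trivial group, with $R_+$ empty, is allowed. The weight $h_\k$ is invariant, and it is smooth
and positive on
$$
 \Omega=\{x\in\sph:\la x,v\ra\ne0\ \text{for all } v\in R_+\}.
$$
We write $a\cdot b=\sum_ia_ib_i$ and
$$
 (f,g)=\int_{\sph}f\,\overline g\,dm,\qquad \|f\|_2^2=(f,f),\qquad
 \CE(f,g)=\int_{\sph}\nabla_0f\cdot\nabla_0\overline g\,dm.
$$

\subsection{Differential operators}
The spherical gradient is tangent to the sphere, that is, $x\cdot\nabla_0f(x)=0$. Let $\operatorname{div}_0$
and $\Delta_0$ be the divergence and the Laplace--Beltrami operator of $\sph$. For a homogeneous polynomial
$p$ of degree $n$, polar coordinates give
\begin{equation}\label{eq:polar}
 \nabla_0p=\nabla p-np\,x,\qquad \Delta_0p=\Delta p-n(n+d-2)p\qquad\text{on }\sph.
\end{equation}
On $\Omega$ we define
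\begin{equation}\label{eq:L}
 Lu=-h_\k^{-2}\operatorname{div}_0\bigl(h_\k^2\,\nabla_0u\bigr)
   =-\Delta_0u-2\sum_{v\in R_+}\k_v\frac{v\cdot\nabla_0u}{\la x,v\ra}.
\end{equation}
The first expression shows that $Lu$ is invariant whenever $u$ is.

\subsection{Function spaces}
Let $\Pi_n$ consist of the restrictions to $\sph$ of the invariant polynomials of degree at most $n$, and
let $\Pi_{-1}=\{0\}$.

For $r=1,2$, let $\CW_r$ be the space of functions in $L^r(m)$ that have a weak gradient on $\Omega$
belonging to $L^r(m)$. If $f\in\CW_2$, then $f$ and $|f|^2$ belong to $\CW_1$, and
$\nabla_0|f|^2=2\operatorname{Re}(\overline f\,\nabla_0f)$.

The Sobolev space of \cite{Xu} is defined by means of the spherical Dunkl gradient, which is $\nabla_0f$
plus difference quotients across the reflecting hyperplanes. These quotients vanish when $f$ is invariant.
Thus every function admitted in \cite[Theorem 4.1]{Xu} belongs to $\CW_2$.

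\section{Integration by parts against invariant polynomials}

\begin{lem}\label{lem:main}
If $p\in\Pi_n$, then $Lp-n(n+2\l)p\in\Pi_{n-1}$ and
\begin{equation}\label{eq:green}
 \CE(p,g)=(Lp,g),\qquad g\in\CW_1.
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume that $p$ is an invariant homogeneous polynomial of degree $n$. Since $p$ is even
with respect to the hyperplane $\la x,v\ra=0$, its normal derivative vanishes there. Hence
$p_v=(v\cdot\nabla p)/\la x,v\ra$ is a polynomial, and \eqref{eq:polar} gives
\begin{equation}\label{eq:pv}
 \frac{v\cdot\nabla_0p}{\la x,v\ra}=p_v-np.
\end{equation}
Substituting \eqref{eq:polar} and \eqref{eq:pv} into \eqref{eq:L}, we find
\begin{equation}\label{eq:Lp}
 Lp=n(n+2\l)p-\Bigl(\Delta p+2\sum_{v\in R_+}\k_vp_v\Bigr).
\end{equation}
The polynomial in parentheses is homogeneous of degree $n-2$, and is zero if $n\le1$. It is invariant
because $p$ and $Lp$ are. This proves the first assertion.

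If $g$ has compact support in $\Omega$, then \eqref{eq:green} is the divergence theorem. For general $g$,
choose a real $\eta\in C_c^\infty(\RR)$ with $\eta(0)=1$ and set
$$
 \chi_\ve(x)=\eta\Bigl(\ve\sum_{v\in R_+}\log|\la x,v\ra|\Bigr),\qquad \ve>0.
$$
These functions have compact support in $\Omega$ and tend to $1$ boundedly as $\ve\to0$. By
\eqref{eq:pv}, $\nabla_0p\cdot\nabla_0\chi_\ve=O(\ve)$ uniformly on $\Omega$. We apply \eqref{eq:green} to
$\chi_\ve g$ and let $\ve\to0$, using dominated convergence.
\end{proof}

\begin{cor}\label{cor:gap}
If $f\in\CW_2$ is invariant and $\int f\,dm=0$, then $\CE(f,f)\ge(2\l+1)\|f\|_2^2$.
\end{cor}

\begin{proof}
Let $\CV_n$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$. By the Weierstrass theorem and
averaging over $G$, we have $f=\sum_{n\ge1}f_n$ in $L^2(m)$ with $f_n\in\CV_n$. For $w\in\Pi_{n-1}$ the
lemma gives $(Lf_n,w)=\CE(f_n,w)=(f_n,Lw)=0$. Thus $Lf_n-n(n+2\l)f_n$ belongs to $\Pi_{n-1}$ and is
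orthogonal to it, so it is zero. With $S=f_1+\dots+f_k$, it follows from \eqref{eq:green} that
\begin{equation}\label{eq:bessel}
 0\le\CE(f-S,f-S)=\CE(f,f)-\sum_{n=1}^kn(n+2\l)\|f_n\|_2^2.
\end{equation}
Now let $k\to\infty$ and use $n(n+2\l)\ge2\l+1$.
\end{proof}

The spaces $\CV_n$ are the invariant parts of Dunkl's spaces of $h$-harmonics \cite{Dunkl}, and the
eigenvalues $n(n+2\l)$ are well known. No result of that theory has been used.

\section{Uncertainty principle on the weighted sphere}

\begin{thm}\label{thm:sphere}
Let $f\in\CW_2$ be invariant, with $\int f\,dm=0$ and $\|f\|_2=1$. Then
\begin{equation}\label{eq:main}
 \min_{e\in\sph}\int_{\sph}(1-\la x,e\ra)|f|^2dm\int_{\sph}\|\nabla_0f\|^2dm\ge B_\l,
\end{equation}
where
$$
 B_\l=(2\l+1)\Bigl(1-\frac{2}{\sqrt{2\l+5}}\Bigr).
$$
Moreover, $B_\l>C_\l$, so that \eqref{eq:Xu} holds.
\end{thm}

\begin{proof}
Put $N=2\l+1$, $E=\CE(f,f)$, $\tau=\int x|f|^2dm$ and $s=\|\tau\|\le1$. The left side of \eqref{eq:main}
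equals $(1-s)E$.

Since the measure $|f|^2dm$ is invariant, $G$ fixes $\tau$. Hence $p(x)=\la x,\tau\ra$ is invariant, and
$Lp=Np$ by \eqref{eq:Lp}. We take $g=|f|^2$ in \eqref{eq:green}. As $\nabla_0p=\tau-p\,x$ and
$x\cdot\nabla_0f=0$, this gives
$$
 Ns^2=2\operatorname{Re}\int_{\sph}\overline f\,(\tau-s^2x)\cdot\nabla_0f\,dm.
$$
Since $\int\|\tau-s^2x\|^2|f|^2dm=s^2(1-s^2)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:tau}
 N^2s^2\le4(1-s^2)E,
\end{equation}
the case $s=0$ being trivial. Also $E\ge N$ by Corollary \ref{cor:gap}. Therefore
$$
 (1-s)E\ge\max\{N(1-s),\,\varphi(s)\},\qquad \varphi(s)=\frac{N^2s^2}{4(1+s)}.
$$
On $[0,1]$ the first function decreases and the second increases. They agree at $s_0=2/\sqrt{N+4}$, where
both equal $B_\l$. This proves \eqref{eq:main}.

Finally, $C_\l=2\l(1-s_1)=\varphi(s_1)$ with $s_1=\sqrt{2\l/(N^2/4+2\l)}$. Since $2\l<N$, we have
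$s_1<s_0$, and so $C_\l<B_\l$.
\end{proof}

For $\k=0$, the constant $B_\l$ is the constant $(d-1)(1-2/\sqrt{d+3})$ of \cite{DaiX}. The freedom to
subtract a multiple of $x$ before applying the Cauchy--Schwarz inequality is also exploited in \cite{Feng}.

The proof gives some information on the optimal constant in \eqref{eq:Xu} and \eqref{eq:main}. If $G$ fixes
no nonzero vector, then $\tau=0$ and the first factor equals $1$. By \eqref{eq:bessel}, the optimal
constant is then $n(n+2\l)$, where $n\ge1$ is the least integer with $\CV_n\ne\{0\}$, and it is attained on
$\CV_n$. For $G=\ZZ_2^d$ it is $4(\l+1)$. If $G$ fixes a unit vector $e$, then taking $f$ proportional to
$\la x,e\ra$ shows that the optimal constant lies between $B_\l$ and $2\l+1$. We do not determine it in this
case.

\section{Uncertainty principle on the unit ball}

In the last two sections $d\ge1$, $\mu\ge0$, and
$$
 \l=\frac{d-1}{2}+\mu+\sum_{v\in R_+}\k_v .
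$$
This is the parameter of the weight $h_\k^2(x)|x_{d+1}|^{2\mu}$ on $\mathbb{S}^d$, whose group is
$G\times\ZZ_2$. We use the same changes of variables as \cite{Xu}. Let $m_B$ be the probability measure on
the unit ball $\BB^d$ with density proportional to $h_\k^2(x)(1-\|x\|^2)^{\mu-1/2}$, and let
$$
 \CE_B(f)=\int_{\BB^d}\Bigl[(1-\|x\|^2)\|\nabla f\|^2
   +\sum_{i<j}|x_i\partial_jf-x_j\partial_if|^2\Bigr]dm_B.
$$

\begin{thm}
Let $f$ be invariant, with $f$ and its first derivatives in $L^2(m_B)$. If $\int f\,dm_B=0$ and
$\int|f|^2dm_B=1$, then
$$
 \min_{e\in\sph}\int_{\BB^d}(1-\la x,e\ra)|f|^2dm_B\cdot\CE_B(f)\ge B_\l.
$$
\end{thm}

\begin{proof}
The projection $(x,x_{d+1})\mapsto x$ carries the weighted probability measure on $\mathbb{S}^d$ to $m_B$.
The function $F(x,x_{d+1})=f(x)$ is invariant under $G\times\ZZ_2$, and
$\|\nabla_0F\|^2=\|\nabla f\|^2-|x\cdot\nabla f|^2$. By Lagrange's identity this is the integrand of
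$\CE_B(f)$. We apply Theorem \ref{thm:sphere} to $F$ in the directions $(e,0)$.
\end{proof}

This contains \cite[Theorem 5.1]{Xu} and, for the trivial group, \cite[Theorem 5.2]{Xu}.

\section{Uncertainty principle on the simplex}

Let $G=\ZZ_2^d$, $|x|_1=x_1+\dots+x_d$ and $\TT^d=\{x:x_i\ge0,\ |x|_1\le1\}$. Let $m_T$ be the probability
measure on $\TT^d$ with density proportional to the Jacobi weight
$\prod_ix_i^{\k_i-1/2}(1-|x|_1)^{\mu-1/2}$, and let
$$
 \CE_T(f)=\int_{\TT^d}\Bigl[\sum_ix_i(1-|x|_1)|\partial_if|^2
   +\sum_{i<j}x_ix_j|\partial_if-\partial_jf|^2\Bigr]dm_T.
$$
Under the substitution $x_i=y_i^2$ the factor $1-\sqrt{x_i}$ becomes $1-|y_i|$ rather than $1-y_i$, so
Theorem \ref{thm:sphere} does not apply directly. Lemma \ref{lem:main} does, with a quadratic polynomial.

\begin{thm}
Let $f$ and its first derivatives belong to $L^2(m_T)$, with $\int f\,dm_T=0$ and $\int|f|^2dm_T=1$. For
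$1\le i\le d$ put $a_i=\frac d2+\mu+\sum_{j\ne i}\k_j$. Then
\begin{equation}\label{eq:simplex}
 \int_{\TT^d}(1-\sqrt{x_i})|f|^2dm_T\cdot\CE_T(f)\ge\tfrac12\bigl(\sqrt{1+a_i}-1\bigr)^2.
\end{equation}
\end{thm}

\begin{proof}
Put $D=\CE_T(f)$ and $r=\int(1-x_i)|f|^2dm_T$. The map $y\mapsto(y_1^2,\dots,y_d^2)$ carries the weighted
probability measure on $\mathbb{S}^d$ to $m_T$. The function $F(y)=f(y_1^2,\dots,y_d^2)$ is invariant under
$\ZZ_2^{d+1}$, and $\CE(F,F)=4D$ by the chain rule. Since $\CV_1=\{0\}$ for this group, \eqref{eq:bessel}
gives $D\ge\l+1$.

For $p=y_i^2$ we have $Lp=4(\l+1)p-2-4\k_i$ by \eqref{eq:Lp}, and $\|\nabla_0p\|^2=4p(1-p)\le4(1-p)$. Hence
\eqref{eq:green} and the Cauchy--Schwarz inequality give
$$
 4a_i-4(\l+1)r=(Lp,|F|^2)=\CE(p,|F|^2)\le8\sqrt{rD}.
$$
Thus $a_i\le rD+2\sqrt{rD}$, that is, $\sqrt{rD}\ge\sqrt{1+a_i}-1$. It remains to use
$1-\sqrt{x_i}\ge(1-x_i)/2$.
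\end{proof}

In \cite[Theorem 6.1]{Xu} this inequality is stated with the constant $C_\l/4$, which is too large in
general. Take $d=1$, $\mu=\frac12$ and $b=\k_1+\frac12$, so that $\l=b$ and $dm_T=bx^{b-1}dx$. For the
normalized multiple $f$ of $x-b/(b+1)$, direct integration gives
$$
 \int_0^1(1-x)|f|^2dm_T\cdot\CE_T(f)=\frac{3b+1}{b+3}.
$$
As $1-\sqrt x\le1-x$, the left side of \eqref{eq:simplex} is less than $3$, whereas $C_\l\to\infty$ as
$b\to\infty$.

\end{document}
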